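# The information bound for stochastic approximation MCMC algorithms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Trajectory averaging is regarded as asymptotically efficient for stochastic approximation MCMC (SAMCMC) algorithms, but that notion compares only estimators built from one fixed recursion. In this paper we determine the smallest error attainable by *any* algorithm that makes a given number of calls to the same reversible transition kernels. On a general state space, the local asymptotic minimax risk is the square of the least $L^1$ cost of a flow with prescribed divergence. Trajectory averaging pays the least $L^2$ cost of the same flow problem. It is efficient exactly when a certain conditional variance is constant, and otherwise it can lose an arbitrarily large factor. We construct a single algorithm that attains the bound for every sampler in the model. For the ratios of normalizing constants computed by stochastic approximation Monte Carlo, the bound is governed by a Wasserstein-1 distance and not by the mixing time. For Langevin dynamics run for time $T$, the optimal mean squared error is $2W_1^2/T$ in the small-step limit, whatever the barriers. Maximum likelihood with missing data is also treated.

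## 1. Introduction

Many statistical computations reduce to finding the root $\theta^*$ of

$$h(\theta)=\int_{\mathcal X}H(\theta,x)\,f_\theta(dx)=0,\tag{1}$$

where $f_\theta$ is available only as the invariant distribution of a Markov kernel $P_\theta$. The method of Robbins and Monro (1951) then takes the following form.

**Stochastic approximation MCMC algorithm**

- Draw $X_{k+1}$ from $P_{\theta_k}(X_k,\cdot)$.
- Put $\theta_{k+1}=\theta_k+a_kH(\theta_k,X_{k+1})$, where $a_k>0$ is the gain.

Examples include the likelihood algorithm of Younes (1989), the method of Wang and Landau (2001), and stochastic approximation Monte Carlo (SAMC) [Liang, Liu and Carroll (2007)]. Extending Ruppert (1988) and Polyak and Juditsky (1992), Liang (2010) showed that the average $\bar\theta_n$ of the iterates satisfies

$$\sqrt n(\bar\theta_n-\theta^*)\to N(0,\Gamma),\qquad\Gamma=F^{-1}Q(F^{-1})^T.\tag{2}$$

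Here $F$ is the Jacobian of $h$ at $\theta^*$ and $Q$ is the long-run covariance of the noise; see also Fort (2015).

The matrix $\Gamma$ is called efficient because no other choice of gains improves on it. Information bounds support this terminology when the data arrive from a source that the statistician does not steer. This is the case for independent data [Duchi and Ruan (2021)] and for a single Markov trajectory [Greenwood and Wefelmeyer (1995, 1999), Mou et al. (2021)]. Cutler, Díaz and Drusvyatskiy (2024) treat independent draws from a distribution that depends on $\theta$. In a simulation, however, we also choose the state from which each transition is made. We may reject moves, reweight the target, split trajectories or restart. What is the smallest error that $n$ transitions can give?

Earlier answers optimize within one family of methods. Gelman and Meng (1998) optimize the path in path sampling, and Trebst, Huse and Troyer (2004) optimize histogram weights. Webber, Aristoff and Simpson (2020) find the least variance of weighted ensemble splitting. Chak et al. (2023) seek the best biasing potential for Langevin dynamics; they solve the problem in one dimension and treat higher dimensions numerically. The last two papers are the closest to this one.

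Here we answer the question over all algorithms, for reversible kernels. Let $j(x,y)$ be an antisymmetric function whose one-step mean from $x$ is $-F^{-1}H(\theta^*,x)$, and let $\sigma_j(x)$ be its one-step standard deviation. We prove that

$$\operatorname{tr}\Gamma=\min_j\int\sigma_j^2\,df_{\theta^*},\qquad\text{whereas the minimax constant is}\qquad\Big(\inf_j\int\sigma_j\,df_{\theta^*}\Big)^2.$$

The first problem is that of an electrical network, in which a barrier acts as a large resistance. The second is a transport problem, in which a barrier counts only through its length. The minimax constant can be smaller than the optimal weighted ensemble variance by an arbitrarily large factor.

Several ingredients are classical. That optimal allocation turns an $L^2$ problem into an $L^1$ problem goes back to Neyman allocation and Elfving (1952). Its counterpart for conductivities is the link between mass optimization and the flow problem of Beckmann (1952), studied by Bouchitté and Buttazzo (2001). Our algorithm combines umbrella sampling [Torrie and Valleau (1977)] with control variates that use the proposed state, as in Hammer and Tjelmeland (2008) and Delmas and Jourdain (2009). The use of antisymmetric functions to exploit reversibility appears in Greenwood and Wefelmeyer (1999).

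Section 2 presents the algorithm and the general theorems. Section 3 applies them to the problem solved by SAMC, and Section 4 to maximum likelihood with missing data. Section 5 concludes. The proofs are in the appendices.

## 2. The information bound for a general stochastic approximation MCMC algorithm

### 2.1. A reweighted stochastic approximation MCMC algorithm

Let $\mathcal X$ carry a countably generated $\sigma$-field, let $\Theta\subset\mathbb R^d$ be compact and convex, and let $H:\Theta\times\mathcal X\to\mathbb R^d$ be known. A *sampler* is a family $\mathbf P=\{P_\theta:\theta\in\Theta\}$ of Markov kernels. A *query* at $(\theta,x)$ returns a fresh draw from $P_\theta(x,\cdot)$.

An *algorithm with budget $n$* makes $n$ queries and returns an estimate $\hat\theta_n$. Each query point, and the estimate, may be any measurable function of the earlier answers and of auxiliary randomness. The queries are the only source of information about $\mathbf P$. As in Kong et al. (2003), the analytic form of the underlying measure is treated as unavailable.

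A *design* is a pair of bounded measurable functions $w:\mathcal X\to[1,\infty)$ and $J:\mathcal X^2\to\mathbb R^d$ with $J(y,x)=-J(x,y)$. Its *size* is $\kappa=\max(\sup w,\sup|J|)$. Given a design and a budget $n\ge100$, put $a=n^{-2/3}$ and $n_0=\lceil n^{5/6}\rceil$. Start from a fixed point $(\theta_0,X_0)$ and repeat the following steps for $k=0,\dots,n-1$.

**Reweighted stochastic approximation MCMC algorithm**

- Draw $Y_{k+1}$ from $P_{\theta_k}(X_k,\cdot)$.
- Let $\theta_{k+1}$ be the Euclidean projection onto $\Theta$ of
$$\theta_k+a\,\frac{H(\theta_k,X_k)-J(X_k,Y_{k+1})}{w(X_k)}.$$
- Put $X_{k+1}=Y_{k+1}$ with probability $\min\{1,w(Y_{k+1})/w(X_k)\}$, and $X_{k+1}=X_k$ otherwise.

The output is the trajectory average $\bar\theta_n=(n-n_0)^{-1}\sum_{k=n_0}^{n-1}\theta_k$.

Write $P^w_\theta$ for the kernel that moves $X_k$. If $P_\theta$ is reversible with respect to $f_\theta$, then $P_\theta^w$ is reversible with respect to $f^w_\theta=wf_\theta/f_\theta(w)$, and $J$ integrates to zero under $f_\theta(dx)P_\theta(x,dy)$. The mean field is therefore $h(\theta)/f_\theta(w)$, so every design has the root $\theta^*$. The design $(w,J)=(1,0)$ gives ordinary SAMCMC, up to a lag of one step.

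### 2.2. Theoretical results on the information bound

For a signed measure, let $\|\mu\|=\sup_{|g|\le1}|\mu(g)|$. For $L\ge1$, let $\mathcal M_L$ be the class of samplers that satisfy the following three conditions.

**Ergodicity condition on $P_\theta$**

(A₁) Each $P_\theta$ is reversible with respect to a probability $f_\theta$. There are an integer $l\le L$ and probabilities $\nu_\theta$ such that $P_\theta^l(x,\cdot)\ge\nu_\theta/L$ for all $x$.

This is the drift condition of Liang (2010) with a constant drift function, together with reversibility.

**Smoothness condition**

(A₂) We have $\|P_\theta(x,\cdot)-P_{\theta'}(x,\cdot)\|\le L|\theta-\theta'|$ for all $x,\theta,\theta'$. The maps $\theta\mapsto H(\theta,\cdot)$, in the supremum norm, and $\theta\mapsto f_\theta$, in total variation, are differentiable. These maps, their derivatives and the Lipschitz constants of their derivatives are bounded by $L$.

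The kernels themselves need not be differentiable, so Metropolis kernels are allowed.

**Stability condition on $h(\theta)$**

(A₃) The function $h$ has a root $\theta^*$, the ball of radius $1/L$ around $\theta^*$ lies in $\Theta$, and
$$\langle\theta-\theta',h(\theta)-h(\theta')\rangle\le-|\theta-\theta'|^2/L\qquad\text{for all }\theta,\theta'\in\Theta.$$

This holds for SAMC on compact convex sets containing $\theta^*$ in their interior, and for likelihood problems near a nondegenerate maximum.

**The flow problem**

Fix a $p\times d$ matrix $A$ of rank $p$. The risk of an algorithm is $\mathcal R_n(\mathbf P)=E|A(\hat\theta_n-\theta^*)|^2$. Put

$$P=P_{\theta^*},\quad f=f_{\theta^*},\quad \rho(dx,dy)=f(dx)P(x,dy),\quad\xi=-AF^{-1}H(\theta^*,\cdot).$$

The measure $\rho$ is symmetric, and $f(\xi)=0$. For $g\in L^2(\rho;\mathbb R^p)$, define

$$Pg(x)=\int g(x,y)P(x,dy),\qquad\sigma_g(x)^2=\int|g(x,y)-Pg(x)|^2P(x,dy).$$

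A *flow* is an antisymmetric element $j$ of $L^2(\rho;\mathbb R^p)$, and $Pj$ is its *divergence*. Let $L^2_0$ be the space of centered functions in $L^2(f;\mathbb R^p)$.

**Definition 2.1.** For $\zeta\in L_0^2$, let

$$N(\zeta)=\inf\{f(\sigma_j):\ j\text{ is a flow and }Pj=\zeta\}.\tag{3}$$

The *information bound* of $\mathbf P$ is $D^2$, where $D=N(\xi)$.

To see the meaning of (3), suppose that $Pj=\xi$. The corrected noise $\xi(x)-j(x,Y)$ then has conditional mean zero, so correlation between iterations costs nothing. Its standard deviation is $\sigma_j(x)$, and visiting states in proportion to $\sigma_jf$ gives the variance $f(\sigma_j)^2$.

For $\mathbf P\in\mathcal M_L$ and $\eta>0$, consider the neighborhood

$$\mathcal U_\eta=\Big\{\mathbf P'\in\mathcal M_{2L}:\ \sup_{\theta,x}\|P'_\theta(x,\cdot)-P_\theta(x,\cdot)\|\le\eta\Big\}.$$

Our first theorem says that no algorithm improves on $D^2$.

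**Theorem 2.1.** *Let $\mathbf P\in\mathcal M_L$. For every $\eta>0$ and every sequence of algorithms with budget $n$,*

$$\liminf_{n\to\infty}\ \sup_{\mathbf P'\in\mathcal U_\eta}n\mathcal R_n(\mathbf P')\ge D^2.$$

*If $P_\theta$ does not depend on $\theta$, the supremum may be restricted to samplers with the same property.*

Next we give the risk of a fixed design. Write $P^w$ and $f^w$ for $P^w_{\theta^*}$ and $f^w_{\theta^*}$. Put $j=-AF^{-1}J$, and let $u^w$ be the bounded solution of

$$u^w-P^wu^w=(\xi-Pj)/w,\qquad f^w(u^w)=0.$$

Let $X\sim f^w$, and let $Y$ and $X'$ be the draw and the next state produced from $X$ with $\theta=\theta^*$. Define

$$V(w,J)=f(w)^2\,E\left|\frac{\xi(X)-j(X,Y)}{w(X)}+u^w(X')-u^w(X)\right|^2.\tag{4}$$

In the next two theorems, $C$ depends only on $L$, $\Theta$ and $A$.

**Theorem 2.2.** *For $\mathbf P\in\mathcal M_L$ and a design of size $\kappa$, the reweighted algorithm satisfies*

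$$|n\mathcal R_n(\mathbf P)-V(w,J)|\le C\kappa^Cn^{-1/6},\qquad|E\bar\theta_n-\theta^*|\le C\kappa^Cn^{-2/3}.$$

A good design depends on the unknown sampler, but it can be learned. Fix a countable algebra that generates the $\sigma$-field. Call a design *simple* if it takes rational values and, for some finite partition from this algebra, $w$ is constant on cells and $J$ is constant on products of cells. List the simple designs as $(w_i,J_i)$, $i\ge1$, inserting copies of $(1,0)$ so that the $i$th has size at most $i$. Put $b=\lfloor n^{1/4}\rfloor$ and $R=\lfloor n^{2/3}\rfloor$.

**Adaptive algorithm**

- For each $i\le\log n$, make $2R$ independent runs of design $i$ with budget $b$. From their outputs $\bar\theta^{(i,r)}$, compute
$$\hat V_i=\frac b{2R}\sum_{r=1}^R|A(\bar\theta^{(i,r)}-\bar\theta^{(i,R+r)})|^2.$$
- Spend the remaining budget on one new run of a design that minimizes $\hat V_i$, and return its trajectory average.

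For the finitely many $n$ at which $b<100$ or the first step would use more than half the budget, return $\theta_0$. The algorithm needs no knowledge of $L$, $F$ or $\mathbf P$.

**Theorem 2.3.** *For every $L$, every $\mathbf P\in\mathcal M_L$ and every $n\ge3$, the adaptive algorithm satisfies*

$$n\mathcal R_n(\mathbf P)\le\min_{i\le\log n}V(w_i,J_i)+C(\log n)^Cn^{-1/24}.\tag{5}$$

*Moreover, $\inf_iV(w_i,J_i)=D^2$, and*

$$\lim_{\eta\to0}\ \limsup_{n\to\infty}\ \sup_{\mathbf P'\in\mathcal U_\eta}n\mathcal R_n(\mathbf P')=D^2.$$

Thus $D^2$ is the exact local asymptotic minimax risk. It remains to compare it with (2). Let $u$ be a bounded solution of $u-Pu=\xi$, and put

$$v(x)^2=\int|u(y)-Pu(x)|^2P(x,dy).$$

By the definition of $Q$ in Liang (2010), $\operatorname{tr}(A\Gamma A^T)=f(v^2)$.

**Theorem 2.4.** *For $\mathbf P\in\mathcal M_L$,*

$$f(v^2)=V(1,0)=\min_{j:\,Pj=\xi}f(\sigma_j^2),\qquad\frac{f(v^2)}{\|v\|_{L^\infty(f)}}\le D\le f(v),$$

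*where the minimum is over flows and $0/0=0$. In particular, ordinary trajectory averaging attains the information bound if and only if $v$ is constant $f$-almost everywhere.*

For $p=1$, the quantity $f(v)^2$ is the optimal weighted ensemble variance of Webber, Aristoff and Simpson (2020). Section 3 shows that both $f(v^2)/D^2$ and $f(v)^2/D^2$ can be arbitrarily large.

## 3. The information bound for the stochastic approximation Monte Carlo algorithm

### 3.1. The SAMC problem

Let $q$ be a proposal kernel that is reversible with respect to a probability $\lambda$ and satisfies (A₁). Let $\psi\ge0$ be known and bounded, and let $E_1,\dots,E_m$ partition $\mathcal X$. Assume that each $\omega_i=\int_{E_i}\psi\,d\lambda$ is positive. The goal of SAMC is to estimate the ratios of the $\omega_i$.

Each SAMC iteration makes one query to $q$ and then accepts or rejects the answer. So SAMC is an algorithm in the sense of Section 2.1, for the sampler $P_\theta\equiv q$. The same is true of the Wang–Landau algorithm and of umbrella sampling or splitting driven by $q$. If the simulator already preserves the target, as Langevin dynamics does, we take $\lambda$ to be the target and $\psi=1$.

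To put the problem in the form (1), let

$$H^{(i)}(\theta,x)=\psi(x)\big\{e^{-\theta^{(i)}}I_{E_i}(x)-I_{E_m}(x)\big\},\qquad i=1,\dots,m-1.$$

Then $h^{(i)}(\theta)=\omega_ie^{-\theta^{(i)}}-\omega_m$. The root has coordinates $\log(\omega_i/\omega_m)$, and $F=-\omega_mI$. Conditions (A₁)–(A₃) hold for some $L$ on any box with the root in its interior.

Let $\mu_i=\psi I_{E_i}\lambda/\omega_i$ be the target conditioned on $E_i$. If $A$ selects the coordinate $\log(\omega_1/\omega_m)$, then

$$\xi\lambda=\mu_1-\mu_m.$$

The bound $D^2$ therefore depends only on $q$ and on these two conditional distributions.

### 3.2. Transport formulas

Suppose first that $\mathcal X$ is finite. Join $x\ne y$ by an edge if $q(x,y)>0$, and give this edge the length

$$\ell(x,y)=q(x,y)^{-1/2}+q(y,x)^{-1/2}.$$

Let $W_\ell$ be the Wasserstein-1 distance for the resulting path metric.

**Theorem 3.1.** *We have $D\le W_\ell(\mu_1,\mu_m)$. If $q(x,x)\ge1/2$ for all $x$ and all degrees are at most $\Delta$, then also $D\ge W_\ell(\mu_1,\mu_m)/\sqrt{2\Delta}$.*

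The dependence on a transport distance is not only asymptotic. It is already present at constant accuracy, with no dependence on the number of states.

**Theorem 3.2.** *Let $\mathcal X$ be finite and $q(x,x)\ge1/2$ for all $x$. Give every edge length one. Let $B$ be the diameter, and let $W$ be the Wasserstein-1 distance between $\mu_1$ and $\mu_m$. For $0<\varepsilon\le W^2/(2B^2)$ there is a reversible kernel $q'$, with $|q'-q|\le(3\varepsilon/W)q$ entrywise, that has the following property. If an algorithm estimates $\log(\omega_1/\omega_m)$ to within $\varepsilon$ with probability at least $3/4$ under both $q$ and $q'$, then its budget is at least $W^2/(18\varepsilon^2)$.*

Under $q'$, the $\omega_i$ are defined by the invariant distribution of $q'$. For example, with single-site updates of $M$ binary spins and two regions at Hamming distance of order $M$, at least a constant times $M^2/\varepsilon^2$ updates are needed.

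For small continuous steps the constant can be found exactly. Let $\mathcal X$ be a flat torus of any dimension, and let $\lambda$ have a smooth positive density, also denoted by $\lambda$. Write $z$ for a shortest displacement from $x$ to $y$.

(C₁) The kernels $q_\delta$ are reversible with respect to $\lambda$, each satisfies (A₁), and their spectral gaps are at least $c\delta$ for some $c>0$. Uniformly in $x$, as $\delta\to0$,
$$\int z\,q_\delta(x,dy)=\delta\nabla\log\lambda(x)+o(\delta),\qquad\int zz^Tq_\delta(x,dy)=2\delta I+o(\delta),\qquad\int|z|^3q_\delta(x,dy)=o(\delta).$$

This covers the Gaussian random walk with $\lambda$ uniform, random-walk Metropolis for $\lambda$, and the time-$\delta$ kernel of $dX=\nabla\log\lambda(X)\,dt+\sqrt2\,dB$. Let $N_\delta$ denote (3) for the kernel $q_\delta$, with $p=1$.

**Theorem 3.3.** *Under (C₁), every centered $\xi\in L^2(\lambda)$ satisfies*

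$$\lim_{\delta\to0}\delta N_\delta(\xi)^2=2\Big(\sup_{\operatorname{Lip}(\phi)\le1}\int\phi\,\xi\,d\lambda\Big)^2.$$

*In particular, the information bound $D_\delta^2$ for $\log(\omega_1/\omega_m)$ satisfies*

$$\lim_{\delta\to0}\delta D_\delta^2=2\,W_1(\mu_1,\mu_m)^2,$$

*where $W_1$ is the Wasserstein-1 distance of the torus.*

With $T=n\delta$ the simulated time, the optimal mean squared error is thus $2W_1^2/T$ when $n\to\infty$ and then $\delta\to0$. The constant is at most twice the squared diameter, however high the barriers are.

**Example 1 (comparison with SAMC).** Let $\mathcal X=\{1,2,3,4\}$ be a path, and let $q$ move to each neighbor with probability $1/4$ and otherwise stay. Take $\psi=(1,e^{-\beta},e^{-\beta},1)$ with $\beta\ge0$, $E_1=\{1,2\}$ and $E_2=\{3,4\}$. Every edge has length $4$, so $D^2\le144$.

Now run SAMC with any desired frequencies $(\pi_1,\pi_2)$, and let $\pi_*=\min(\pi_1,\pi_2)$. For its own Metropolis kernel at the root,

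$$\xi=\frac{I_{E_1}-\pi_1}{\pi_1\pi_2},\qquad f(\xi I_{E_1})=1,\qquad\rho(2,3)\le\frac{\pi_*e^{-\beta}}4.$$

Every flow with divergence $\xi$ has $\rho(2,3)j(2,3)=1$. Since $f(\sigma_j^2)=\rho(j^2)-f(\xi^2)$, Theorem 2.4 gives

$$\Gamma\ge\frac2{\rho(2,3)}-\frac1{\pi_1\pi_2}\ge\frac{8e^\beta-2}{\pi_*}\ge12e^\beta.$$

So averaged SAMC on this partition loses a factor exponential in the barrier height, for every choice of $\pi$.

**Example 2 (comparison with weighted ensemble).** Let $k\ge4$, and join two states $x_1,x_2$ by two arcs. The first has $k^2$ edges, and $\lambda$ is constant on it. The second has $2k$ edges, along which $\lambda$ is halved $k$ times and then doubled $k$ times. Let $q$ be the Metropolis kernel that proposes each neighbor with probability $1/4$. Take $\psi=1$, $E_1=\{x_1\}$ and $E_m=\{x_2\}$.

All edges have length less than $5$, so $D\le10k$. On the other hand, $\rho(x,y)\{u(x)-u(y)\}$ is the unit electrical current from $x_1$ to $x_2$ for the conductances $\rho$. As $2^k\ge k^2$, the first arc has the smaller resistance and carries a current $I\ge1/2$. Each of its interior states has $\lambda(x)v(x)=\sqrt8\,I\ge1$. Hence $\lambda(v)\ge k^2-1$, and $\lambda(v)^2/D^2\to\infty$.

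## 4. The information bound for a stochastic approximation MLE algorithm

Let $x$ be the missing data, and let $\psi(x,\theta)$ be the complete-data likelihood as a density with respect to $\lambda$. The observed likelihood and the predictive distribution of $x$ are

$$\mathcal L(\theta)=\int\psi(x,\theta)\,\lambda(dx),\qquad p_\theta=\psi(\cdot,\theta)\lambda/\mathcal L(\theta).$$

Stochastic approximation and Monte Carlo EM algorithms that impute $x$ by Metropolis steps with a proposal $q$ are algorithms for the sampler $P_\theta\equiv q$.

Assume that $q$ and $\lambda$ are as in Section 3.1, and that $\theta\mapsto\psi(\cdot,\theta)$ has three continuous derivatives in the supremum norm. Assume also that $\mathcal L$ is strongly concave on $\Theta$ and has an interior maximizer $\theta^*$. Let $\mathcal I=-\nabla^2\log\mathcal L(\theta^*)$ be the observed information.

**Theorem 4.1.** *For a nonzero vector $c$, put $\theta(\varepsilon)=\theta^*+\varepsilon\mathcal I^{-1}c$. Let $\xi$ be the density, with respect to $\lambda$, of the derivative of $p_{\theta(\varepsilon)}$ at $\varepsilon=0$. The local asymptotic minimax Monte Carlo risk for $c^T\theta^*$ is $N(\xi)^2$, and the adaptive algorithm attains it. Under (C₁),*

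$$\lim_{\delta\to0}\delta N_\delta(\xi)^2=2\lim_{\varepsilon\to0}\frac{W_1(p_{\theta(\varepsilon)},p_{\theta^*})^2}{\varepsilon^2}.$$

*Proof.* Take $H=\partial_\theta\psi$ and $A=c^T$. Then $h=\nabla\mathcal L$, conditions (A₁)–(A₃) hold, and $F=-\mathcal L(\theta^*)\mathcal I$. Because $\nabla\mathcal L(\theta^*)=0$, the function $-AF^{-1}H(\theta^*,\cdot)$ is the stated density $\xi$. Theorems 2.1 and 2.3 give the first claim. The second follows from Theorem 3.3, since $(p_{\theta(\varepsilon)}-p_{\theta^*})/\varepsilon\to\xi\lambda$ in total variation. ∎

In this limit, the cost of computing the estimator is set by the speed at which the predictive distribution moves in Wasserstein-1 distance.

## 5. Conclusion

We have identified the smallest asymptotic error with which equation (1) can be solved by calls to reversible kernels, and we have given an algorithm that attains it. Trajectory averaging remains the right last step. It must, however, be applied to a chain that samples where the optimal flow is noisy, with that flow subtracted from the update.

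The results have three limitations. First, the kernels are assumed reversible and uniformly ergodic. Second, the lower bounds concern algorithms that learn about the sampler only by running it. Third, although the leading constant does not involve the mixing time, the remainder in (5) depends on $L$, and the search over a list of designs is meant to prove attainability rather than to be fast. In practice one would solve the convex problem (3) over a finite-dimensional class. Theorem 2.2 applies to whatever design results.

## Appendix A: Proofs of Theorems 2.1–2.4

The first lemma collects standard facts.

**Lemma A.1.** *Let a kernel $Q$ be reversible with respect to $\mu$, with $Q^l(x,\cdot)\ge\varepsilon\nu$ for all $x$ and some probability $\nu$. Put $\Pi g=\mu(g)$, $Z=\sum_{k\ge0}(Q^k-\Pi)$ and $\beta=2l/\varepsilon$.*

1. *$Z$ has norm at most $\beta$, both on bounded functions and on $L^2(\mu)$, and $(I-Q)Z=I-\Pi$.*
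2. *On bounded functions, $I+Q$ has an inverse of norm at most $3\beta$.*
3. *Let $Q'$ satisfy the same assumptions, with $\sup_x\|Q(x,\cdot)-Q'(x,\cdot)\|\le\eta$. Then $\mu$ changes by at most $C\beta^3\eta$ in total variation, and so do $Z$ and $(I+Q)^{-1}$ as operators on bounded functions. Here $C$ is absolute.*

*Proof.* Doeblin's argument gives $\sup_x\|Q^k(x,\cdot)-\mu\|\le2(1-\varepsilon)^{\lfloor k/l\rfloor}$. By symmetry, this also bounds the norm of $Q^k-\Pi$ on $L^1(\mu)$, and hence on $L^2(\mu)$ by interpolation. This proves part 1.

For part 2, write $I+Q=(I+Q-\Pi)(I+\Pi)$. The first factor has the inverse $I+\sum_{k\ge1}(-1)^k(Q^k-\Pi)$, and the second has the inverse $I-\Pi/2$.

For part 3, use $\mu'-\mu=\mu'(Q'-Q)Z$, the identity $Z+\Pi=(I-Q+\Pi)^{-1}$ and the resolvent identity. ∎

The next lemma is the link between the lower and upper bounds.

**Lemma A.2 (Duality).** *Let $P$ be reversible with respect to $f$, with spectral gap $\gamma>0$. Then $N$ is a seminorm on $L_0^2$ with $N(\zeta)\le\sqrt{2/\gamma}\,\|\zeta\|_{L^2(f)}$. Moreover,*

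$$N(\zeta)=\sup\{f(\zeta\cdot Ps):\ s\text{ is bounded and symmetric, and }\sigma_s(x)\le1\text{ for every }x\}.\tag{6}$$

*Proof.* If $u-Pu=\zeta$, the flow $u(x)-u(y)$ has divergence $\zeta$. Its squared $L^2(\rho)$ norm is $2f(u\cdot\zeta)\le2\|\zeta\|^2/\gamma$. The map $g\mapsto f(\sigma_g)$ is a seminorm bounded by $\|g\|_{L^2(\rho)}$. The first assertions follow.

Let $j$ be a flow with $Pj=\zeta$, and let $s\in L^2(\rho)$ be symmetric. Since $\int j\cdot s\,d\rho=0$,

$$f(\zeta\cdot Ps)=\int j(x,y)\cdot Ps(x)\,d\rho=-\int(j-Pj)\cdot(s-Ps)\,d\rho\le f(\sigma_j\sigma_s).\tag{7}$$

So the supremum in (6) is at most $N(\zeta)$.

For the converse, the Hahn–Banach and Riesz theorems give $\phi\in L_0^2$ with $f(\phi\cdot\zeta)=N(\zeta)$ and $f(\phi\cdot\zeta')\le N(\zeta')$ for all $\zeta'\in L_0^2$. Thus every flow satisfies

$$\int\phi(x)\cdot j(x,y)\,d\rho\le N(Pj)\le f(\sigma_j).$$

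Extend this linear functional from flows to all of $L^2(\rho)$, keeping the bound. We obtain $g_0\in L^2(\rho)$ such that $\int g_0\cdot g\,d\rho\le f(\sigma_g)$ for all $g$, and such that $s=\phi(x)-g_0(x,y)$ is orthogonal to every flow. Hence $s$ has a symmetric version.

The choice $g(x,y)=Pg_0(x)$ shows that $Pg_0=0$. The choice $g=g_0I_{\{\sigma_{g_0}(x)>1\}}$ then shows that $\sigma_{g_0}\le1$ almost everywhere. Therefore $Ps=\phi$, $\sigma_s\le1$ almost everywhere, and $f(\zeta\cdot Ps)=N(\zeta)$.

It remains to make $s$ bounded and to remove the exceptional set. Project the values of $s$ onto a ball of radius $\tau$. The result is symmetric and converges to $s$ in $L^2(\rho)$ as $\tau\to\infty$. The projection does not increase $\sigma_s$, because it is a contraction and

$$2\sigma_s(x)^2=\iint|s(x,y)-s(x,y')|^2P(x,dy)P(x,dy').$$

For the truncated function, let $S_0=\{\sigma_s>1\}$ and $S_{k+1}=S_k\cup\{x:P(x,S_k)>0\}$. By invariance, $S=\bigcup_kS_k$ is $f$-null. Also $P(x,S)=0$ for $x\notin S$. Set $s(x,y)=0$ whenever $x\in S$ or $y\in S$. This gives $\sigma_s\le1$ everywhere and leaves $f(\zeta\cdot Ps)$ unchanged. ∎

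By Lemma A.1, condition (A₁) implies a positive spectral gap.

### Proof of Theorem 2.1

We may assume that $D>0$. Fix $0<\varepsilon<D/2$. Choose $s$ as in (6) such that $\phi=Ps$ satisfies $f(\xi\cdot\phi)\ge D-\varepsilon$. In this proof, the constants in $O(\cdot)$ may depend on $s$ and $\varepsilon$, but not on $n$ or the algorithm.

*Step 1: a least favorable family.* Put

$$r_\theta=(I+P_\theta)^{-1}(\phi-P_\theta s),\qquad s_\theta(x,y)=s(x,y)+r_\theta(x)+r_\theta(y).$$

Then $s_\theta$ is symmetric, $P_\theta s_\theta=\phi$ and $s_{\theta^*}=s$. By (A₂) and Lemma A.1, $s_\theta$ is bounded and is Lipschitz in $\theta$ in the supremum norm. Hence, for $\theta$ in some neighborhood of $\theta^*$,

$$\int|s_\theta(x,y)-\phi(x)|^2P_\theta(x,dy)\le1+\varepsilon\qquad\text{for all }x.\tag{8}$$

Let $\chi:\Theta\to[0,1]$ be smooth, equal to one near $\theta^*$, and zero outside that neighborhood. If $P_\theta$ does not depend on $\theta$, then $s_\theta=s$ and we take $\chi\equiv1$ instead. For small $t\in\mathbb R^p$, define

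$$P_\theta^t(x,dy)=\frac{1+\chi(\theta)\,t\cdot s_\theta(x,y)}{1+\chi(\theta)\,t\cdot\phi(x)}\,P_\theta(x,dy),\qquad f_\theta^t(dx)=\frac{1+\chi(\theta)\,t\cdot\phi(x)}{1+\chi(\theta)\,t\cdot f_\theta(\phi)}\,f_\theta(dx).$$

The kernel $P^t_\theta$ is Markov, and it is reversible with respect to $f_\theta^t$ because $s_\theta$ is symmetric. It does not depend on $\theta$ if $P_\theta$ does not.

The density of $P_\theta^t$ with respect to $P_\theta$ is $1+O(|t|)$, with Lipschitz constant $O(|t|)$ in $\theta$. The difference $f^t_\theta-f_\theta$, its derivative in $\theta$ and the Lipschitz constant of that derivative are all $O(|t|)$. So (A₁), (A₂) and the monotonicity in (A₃) hold with constant $2L$ for small $t$.

By the implicit function theorem, the perturbed mean field $h^t$ has a root $\theta_t$ near $\theta^*$ that is continuously differentiable in $t$. Thus $\mathbf P^t\in\mathcal U_\eta$ for small $t$. Since $h(\theta^*)=0$, the derivative of $h^t(\theta^*)$ at $t=0$ is $f(H(\theta^*,\cdot)\phi^T)$. Consequently,

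$$\operatorname{div}_t(A\theta_t)\big|_{t=0}=f(\xi\cdot\phi)\ge D-\varepsilon.$$

*Step 2: the information in one query.* The score of an answer $y$ to the query $(\theta,x)$ is

$$\chi(\theta)\{s_\theta(x,y)-\phi(x)\}+O(|t|).$$

In view of (8), we can choose $t_0>0$ such that three things hold for $|t|\le t_0$. The sampler $\mathbf P^t$ lies in $\mathcal U_\eta$. We have $\operatorname{div}_t(A\theta_t)\ge D-2\varepsilon$. The score has second moment at most $1+2\varepsilon$ under $P^t_\theta(x,\cdot)$, for every $(\theta,x)$.

*Step 3: the van Trees inequality.* We use the argument of Gill and Levit (1995). Projecting $A\hat\theta_n$ onto $A\Theta$ can only reduce the risk, so we may assume it is bounded. Give $t$ a smooth prior density $\varpi$, supported in $|t|<t_0$, with finite Fisher information $I_\varpi=\int|\nabla\varpi|^2/\varpi$.

The record of the algorithm consists of its auxiliary randomness, queries and answers. Its likelihood ratio $\Lambda_t$, relative to $t=0$, is the product of the $n$ density ratios of the answers. Let $T=\nabla_t\log\{\varpi(t)\Lambda_t\}$. Integration by parts in $t$ gives

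$$E\{A(\hat\theta_n-\theta_t)\cdot T\}=E\operatorname{div}_t(A\theta_t)\ge D-2\varepsilon.$$

Given $t$, the scores of successive answers are martingale differences, however the queries are chosen. Therefore $E|T|^2\le I_\varpi+n(1+2\varepsilon)$. By the Cauchy–Schwarz inequality,

$$\sup_{|t|\le t_0}\mathcal R_n(\mathbf P^t)\ge\frac{(D-2\varepsilon)^2}{I_\varpi+n(1+2\varepsilon)}.$$

Multiply by $n$, let $n\to\infty$, and then let $\varepsilon\to0$. ∎

### Proof of Theorem 2.2

The letter $K$ denotes constants bounded by $C\kappa^C$, which may change from line to line. We use the Poisson equation method of Benveniste, Métivier and Priouret (1990).

*Step 1: decomposition of the noise.* We have $P_\theta^w\ge P_\theta/\kappa$, so Lemma A.1 applies to $P_\theta^w$ with $\beta\le K$. The joint law of the draw and the next state is $L$-Lipschitz in $\theta$ in total variation. Put

$$G(\theta,x,y)=\frac{H(\theta,x)-J(x,y)}{w(x)},\qquad\tilde h(\theta)=\frac{h(\theta)}{f_\theta(w)},\qquad\tilde F=\frac F{f(w)}.$$

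The function $g_\theta(x)=\int G(\theta,x,y)P_\theta(x,dy)$ has mean $\tilde h(\theta)$ under $f_\theta^w$. By Lemma A.1, the centered solution $u_\theta$ of

$$u_\theta-P^w_\theta u_\theta=g_\theta-\tilde h(\theta)$$

is bounded by $K$ and is $K$-Lipschitz in $\theta$.

Write $\Delta_k=\theta_k-\theta^*$, $G_{k+1}=G(\theta_k,X_k,Y_{k+1})$ and $U_k=u_{\theta_k}(X_k)$. The variables

$$e_{k+1}=G_{k+1}-\tilde h(\theta_k)+u_{\theta_k}(X_{k+1})-u_{\theta_k}(X_k)$$

are martingale differences bounded by $K$. Since $|\theta_{k+1}-\theta_k|\le Ka$,

$$G_{k+1}=\tilde h(\theta_k)+e_{k+1}+U_k-U_{k+1}+O(Ka).\tag{9}$$

*Step 2: fourth moments.* Let $\bar u=\sup_{\theta,x}|u_\theta(x)|$, and define

$$\Phi_k=|\Delta_k|^2+2a\langle\Delta_k,U_k\rangle+2a^2\bar u^2.$$

Then $|\Delta_k|^2/2\le\Phi_k\le2|\Delta_k|^2+Ka^2$. The projection is a contraction, so

$$|\Delta_{k+1}|^2\le|\Delta_k|^2+2a\langle\Delta_k,G_{k+1}\rangle+Ka^2.$$

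By (A₃), $\langle\Delta_k,\tilde h(\theta_k)\rangle\le-\alpha|\Delta_k|^2$ with $\alpha=1/(L\kappa)$. Combining these facts with (9) and the boundedness of $\Theta$, we get

$$0\le\Phi_{k+1}\le(1-\alpha a)\Phi_k+2a\langle\Delta_k,e_{k+1}\rangle+Ka^2.$$

Square this and take the conditional expectation given the past $\mathcal F_k$. With Young's inequality, we obtain

$$E(\Phi_{k+1}^2\mid\mathcal F_k)\le(1-\alpha a)\Phi_k^2+Ka^2\Phi_k+Ka^4\le(1-\alpha a/2)\Phi_k^2+Ka^3.$$

Hence $E\Phi_k^2\le K(e^{-\alpha ak/2}+a^2)$. For $k\ge n_0$ we have $ak\ge n^{1/6}$, and $e^{-\alpha n^{1/6}/2}\le C\alpha^{-8}a^2$. Thus

$$E|\Delta_k|^4\le Ka^2\qquad(n_0\le k\le n).\tag{10}$$

*Step 3: linearization.* Write $\theta_{k+1}=\theta_k+aG_{k+1}+aZ_{k+1}$, where $Z_{k+1}$ is the effect of the projection. We have $|Z_{k+1}|\le K$, and $Z_{k+1}=0$ unless $|\Delta_k|+Ka>1/L$. Therefore $|Z_{k+1}|\le K(|\Delta_k|^2+a^2)$.

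By (A₂) and (A₃), $|\tilde h(\theta_k)-\tilde F\Delta_k|\le K|\Delta_k|^2$ and $|\tilde F^{-1}|\le K$. Summing (9) over $n_0\le k<n$ gives

$$\frac{\Delta_n-\Delta_{n_0}}a=\tilde F\sum_k\Delta_k+\sum_ke_{k+1}+U_{n_0}-U_n+\sum_kO\big(K(a+|\Delta_k|^2)\big).$$

Put $n_1=n-n_0$, which is at least $n/2$. Using (10), we find

$$\bar\theta_n-\theta^*=-\frac{\tilde F^{-1}}{n_1}\sum_ke_{k+1}+\mathcal E_n,\qquad\|\mathcal E_n\|_{L^2}\le\frac Kn\big(a^{-1/2}+1+na\big)\le Kn^{-2/3}.\tag{11}$$

This proves the bound on the bias.

*Step 4: the variance.* We have $E(|A\tilde F^{-1}e_{k+1}|^2\mid\mathcal F_k)=M(\theta_k,X_k)$ for a function $M$ that is bounded by $K$ and is $K$-Lipschitz in $\theta$. Since $u^w=-AF^{-1}u_{\theta^*}$, definition (4) says that $f^w(M(\theta^*,\cdot))=V(w,J)$.

Let $y$ solve $y-P^wy=M(\theta^*,\cdot)-V(w,J)$, with $|y|\le K$. Replacing $\theta_k$ by $\theta^*$ in $M$ and in the kernel costs at most $KE|\Delta_k|\le K\sqrt a$. Hence

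$$EM(\theta_k,X_k)-V(w,J)=Ey(X_k)-Ey(X_{k+1})+O(K\sqrt a).$$

The sum over $k$ telescopes. By the orthogonality of martingale differences,

$$\frac1{n_1}E\Big|A\tilde F^{-1}\sum_ke_{k+1}\Big|^2=V(w,J)+O(Kn^{-1/3}).$$

Combine this with (11), the bound $V(w,J)\le K$, and $n/n_1=1+O(n^{-1/6})$. ∎

### Proof of Theorem 2.3

*Step 1: the oracle inequality.* Write $V_i=V(w_i,J_i)$. All candidate designs have size at most $\log n$, so now $K\le C(\log n)^C$.

The mean of $\hat V_i$ is $b$ times the trace of the covariance of $A\bar\theta^{(i,1)}$. By Theorem 2.2, it equals $V_i+O(Kb^{-1/6})$. Since $\Theta$ is bounded, the standard deviation of $\hat V_i$ is at most $Cb/\sqrt R$. Summing over $i$, we obtain

$$E\max_{i\le\log n}|\hat V_i-V_i|\le Kn^{-1/24}.$$

The selected index $\hat\imath$ therefore satisfies $EV_{\hat\imath}\le\min_{i\le\log n}V_i+Kn^{-1/24}$. The first step of the algorithm uses at most $2n^{11/12}\log n$ queries. Applying Theorem 2.2 to the final run, conditionally on $\hat\imath$, gives (5). The finitely many exceptional $n$ are absorbed in $C$.

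*Step 2: approximation of the optimal flow.* In (4), write $\xi-j=(Pj-j)+(\xi-Pj)$. The triangle inequality and the $L^2$ bound of Lemma A.1 give

$$V(w,J)^{1/2}\le\{f(w)f(\sigma_j^2/w)\}^{1/2}+C(\sup w)^C\,\|\xi-Pj\|_{L^2(f)}.\tag{12}$$

The last constant does not involve $\sup|J|$.

Fix $\varepsilon>0$ and a flow $j_0$ with $Pj_0=\xi$ and $f(\sigma_{j_0})\le D+\varepsilon$. For an integer $\tau\ge1$, let

$$w=\tau\min\{\max(\sigma_{j_0},1/\tau),\tau\},$$

which takes values in $[1,\tau^2]$. Since $\sigma_{j_0}\in L^2(f)$, dominated convergence gives $f(w)f(\sigma_{j_0}^2/w)\to f(\sigma_{j_0})^2$ as $\tau\to\infty$. Fix $\tau$ so that this product is at most $(D+2\varepsilon)^2$.

Let $A^+$ be a right inverse of $A$. Simple functions on a generating algebra are dense in $L^2$. So there is a sequence of simple designs whose weights lie in $[1,\tau^2]$ and tend to $w$ in $L^2(f)$, and whose antisymmetric parts tend to $-FA^+j_0$ in $L^2(\rho)$. Along this sequence, $j\to j_0$ in $L^2(\rho)$. Hence $\sigma_j\to\sigma_{j_0}$ and $Pj\to\xi$ in $L^2(f)$. By (12), $\inf_iV_i\le(D+2\varepsilon)^2$. Thus $\inf_iV_i\le D^2$.

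*Step 3: local uniformity.* Let $\mathbf P'\in\mathcal U_\eta$, with $\eta$ small. By Lemma A.1, the two mean fields differ by at most $C\eta$ on $\Theta$. By (A₃), their roots differ by at most $C\eta$.

Both mean fields have Lipschitz derivatives. Comparing difference quotients with step $\sqrt\eta$ shows that their Jacobians at the roots differ by at most $C\sqrt\eta$. The kernels at the two roots differ by at most $C\eta$, uniformly in $x$. For a fixed design, Lemma A.1 now shows that every term of (4) changes by $O(\sqrt\eta)$. Hence

$$\sup_{\mathbf P'\in\mathcal U_\eta}|V_i(\mathbf P')-V_i(\mathbf P)|\to0\qquad(\eta\to0).$$

Inequality (5) holds uniformly on $\mathcal M_{2L}$. Therefore

$$\lim_{\eta\to0}\limsup_{n\to\infty}\sup_{\mathbf P'\in\mathcal U_\eta}n\mathcal R_n(\mathbf P')\le\inf_iV_i\le D^2.$$

By Theorem 2.1, both inequalities are equalities. ∎

### Proof of Theorem 2.4

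For $(w,J)=(1,0)$, the random vector in (4) is $u(Y)-Pu(X)$. So $V(1,0)=f(v^2)$.

The flow $j_0(x,y)=u(x)-u(y)$ has $Pj_0=\xi$ and $\sigma_{j_0}=v$, which gives $D\le f(v)$. If $j$ is another flow with $Pj=\xi$, then

$$\int j_0\cdot(j-j_0)\,d\rho=2f\big(u\cdot P(j-j_0)\big)=0.$$

As $f(\sigma_j^2)=\|j\|^2_{L^2(\rho)}-\|\xi\|^2_{L^2(f)}$, the flow $j_0$ minimizes $f(\sigma_j^2)$.

Next take $s(x,y)=u(x)+u(y)$. Then $\sigma_s=v$, and

$$f(\xi\cdot Ps)=f\big((u-Pu)\cdot(u+Pu)\big)=f(|u|^2)-f(|Pu|^2)=f(v^2).$$

Inequality (7) gives $f(v^2)\le D\|v\|_{L^\infty(f)}$.

If $v$ is constant, the two bounds on $D$ coincide and $D^2=f(v^2)$. Otherwise, $D^2\le f(v)^2<f(v^2)$. ∎

## Appendix B: Proofs of Theorems 3.1–3.3

We use the Kantorovich–Rubinstein formula: the Wasserstein-1 distance between $\mu_1$ and $\mu_m$ is the supremum of $\mu_1(\phi)-\mu_m(\phi)$ over 1-Lipschitz functions $\phi$.

### Proof of Theorem 3.1

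Let $s$ be as in (6), and put $\phi=qs$. Since $\sigma_s\le1$, we have $|s(x,y)-\phi(x)|\le q(x,y)^{-1/2}$ on every edge. By the symmetry of $s$, $|\phi(x)-\phi(y)|\le\ell(x,y)$. Hence $D\le W_\ell(\mu_1,\mu_m)$.

Conversely, let $\phi$ be 1-Lipschitz for $\ell$. On edges, define the symmetric function

$$s(x,y)=\frac{q(y,x)^{-1/2}\phi(x)+q(x,y)^{-1/2}\phi(y)}{\ell(x,y)}.$$

Then $q(x,y)|s(x,y)-\phi(x)|^2\le1$, so the edges at $x$ contribute at most $\Delta$ to $\sum_yq(x,y)|s(x,y)-\phi(x)|^2$.

Choose $s(x,x)$ so that $qs(x)=\phi(x)$. By the Cauchy–Schwarz inequality,

$$q(x,x)|s(x,x)-\phi(x)|^2\le\frac{1-q(x,x)}{q(x,x)}\,\Delta\le\Delta.$$

Thus $\sigma_s^2\le2\Delta$. Apply (6) to $s/\sqrt{2\Delta}$. ∎

### Proof of Theorem 3.2

Choose a 1-Lipschitz $\phi$ with $\mu_1(\phi)-\mu_m(\phi)=W$, and put $t=3\varepsilon/W$. For $y\ne x$, let

$$q'(x,y)=q(x,y)\min\{1,e^{t(\phi(y)-\phi(x))}\},$$

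and put the remaining mass on the diagonal. This kernel is reversible with respect to a multiple of $e^{t\phi}\lambda$. Since $q(x,x)\ge1/2$, we have $|q'-q|\le tq$ entrywise.

The range of $\phi$ has length at most $B$. By Jensen's inequality and Hoeffding's lemma, passing from $q$ to $q'$ increases $\log(\omega_1/\omega_m)$ by

$$\log\mu_1(e^{t\phi})-\log\mu_m(e^{t\phi})\ge tW-t^2B^2/8>2\varepsilon.$$

An algorithm with the stated accuracy must therefore produce records whose laws under $q$ and $q'$ differ by at least $1/2$ on some event.

The Kullback–Leibler divergence of $q'(x,\cdot)$ from $q(x,\cdot)$ is at most their $\chi^2$ divergence, which is at most $t^2$. By the chain rule, the divergence between the records is at most $nt^2$. Pinsker's inequality gives $1/2\le(nt^2/2)^{1/2}$, that is, $n\ge W^2/(18\varepsilon^2)$. ∎

### Proof of Theorem 3.3

Let $S$ denote the supremum in the statement.

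*Lower bound.* Take a smooth $\phi$ with $|\nabla\phi|\le1$, and put $s(x,y)=\{\phi(x)+\phi(y)\}/\sqrt{2\delta}$. By (C₁) and Taylor's formula, uniformly in $x$,

$$\sigma_s^2\le|\nabla\phi|^2+o(1),\qquad q_\delta s=\frac{2\phi+o(1)}{\sqrt{2\delta}}.$$

Inequality (7) gives $\liminf_{\delta\to0}\sqrt{\delta/2}\,N_\delta(\xi)\ge\lambda(\xi\phi)$. By mollification, the supremum of the right side over such $\phi$ is $S$.

*Upper bound.* For centered $\zeta\in L^2(\lambda)$, define

$$N_0(\zeta)=\limsup_{\delta\to0}\sqrt{\delta/2}\,N_\delta(\zeta).$$

By Lemma A.2 and the gap assumption, $N_0$ is a seminorm bounded by $c^{-1/2}\|\zeta\|_{L^2(\lambda)}$.

Let $g$ be a smooth vector field. Let $\chi(z)$ be a smooth even function that equals one near zero and is supported where the shortest displacement is unique. Consider the flow

$$j(x,y)=\frac{\chi(z)}{2\delta}\{g(x)+g(y)\}\cdot z=\frac1\delta\Big\{g(x)\cdot z+\tfrac12z^T\nabla g(x)z+O(|z|^3)\Big\}.$$

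Put $\zeta_g=\lambda^{-1}\operatorname{div}(\lambda g)$. By (C₁), uniformly in $x$,

$$q_\delta j=\zeta_g+o(1),\qquad\sigma_j^2\le\frac{2|g|^2+o(1)}\delta.$$

We have $N_\delta(\zeta_g)\le\lambda(\sigma_j)+N_\delta(\zeta_g-q_\delta j)$, and the last term is $o(\delta^{-1/2})$ by Lemma A.2. Hence $N_0(\zeta_g)\le\lambda(|g|)$.

By the Hahn–Banach theorem, there is $\phi\in L^2(\lambda)$ with $\lambda(\phi\xi)=N_0(\xi)$ and $\lambda(\phi\zeta)\le N_0(\zeta)$ for all centered $\zeta$. Taking $\zeta=\zeta_g$, we obtain

$$\int\phi\,\operatorname{div}(\lambda g)\,dx\le\int|\lambda g|\,dx$$

for every smooth $g$. The distributional gradient of $\phi$ is therefore bounded by one, so $\phi$ has a 1-Lipschitz version. Consequently $N_0(\xi)=\lambda(\phi\xi)\le S$.

The last assertion of the theorem is the case $\xi\lambda=\mu_1-\mu_m$. ∎
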